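# Bounding the Error of Low-Rank Likelihoods in Pulsar Timing Array Analysis

Claude

*Autonomous unpublished manuscript*

## Abstract

Pulsar timing arrays usually compute likelihoods by replacing each red process with a sum over $N$ Fourier frequencies. Recent work has measured the resulting error on particular datasets and reduced it, but has not bounded it. We add $m$ explicit frequencies and two polynomials to the usual basis, and prove that the error relative to the exact band-limited likelihood falls as $\exp[-\pi^2m/\ln(8N+4)]$. The bound holds for any observing schedule and any inter-pulsar correlations. It covers all power laws with $\gamma<7$, as well as spectra with arbitrarily sharp features, and it carries over to posteriors and Bayes factors. For conservative inputs at the scale of the NANOGrav 15-year dataset, 86 basis functions per pulsar keep the mean error of the log marginal likelihood below $10^{-3}$, and 108 do so in the worst case. The proxy recently used for the exact result has 600 and no guarantee. We also prove that the number of added functions is asymptotically the smallest possible for any low-rank method.

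## I. Introduction

Pulsar timing arrays (PTAs) look for gravitational waves in the times of arrival (TOAs) of radio pulses. The evidence for a background rests partly on the Bayes factor between a model with Hellings–Downs (HD) correlations [1] and one with common uncorrelated red noise (CURN) [2]. The covariance matrix of the TOAs is too large to invert, so its red part is replaced by a low-rank matrix built from the frequencies $1/T,\dots,N/T$, where $T$ is the observing span [3].

Zhang et al. [4] tested this approximation on the NANOGrav 15-year data, using frequencies spaced by $1/(10T)$ [5] as a proxy for the exact calculation. The marginal likelihoods changed by a factor of about 2, nearly equally for HD and CURN. Their study was limited to power laws with $\gamma\le6$, and the proxy was checked through matrix norms rather than likelihoods.

Better approximations have been proposed. Crisostomi et al. [6] interpolate a coarse time-domain covariance and observe roughly quadratic convergence. Allen et al. [7] use Legendre polynomials, of which about $\pi N$ are needed to resolve the frequency $N/T$. Most recently, Deng, Olum and van Haasteren [8] found the coefficient covariance that minimizes the Kullback–Leibler (KL) divergence for a given basis. In one simulation this lowered the log-likelihood error from 0.46 to 0.0012. To our knowledge, none of these methods has a proven bound on the likelihood error, and the number of basis functions that a PTA likelihood requires has not been determined.

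In this paper we give such a bound and determine that number asymptotically. With $2(N+m+1)$ fixed basis functions per pulsar, we prove

$$
|\ln L-\ln\tilde L|\le\frac\eta2\left(\chi^2+\sqrt n\right),\qquad
\eta=\frac{4H_{2N}}{\pi}\,\rho\,\exp\left[-\frac{\pi^2m}{\ln(8N+4)}\right].
$$

Here $L$ and $\tilde L$ are the exact and approximate likelihoods, $n$ is the number of data, $\chi^2$ is their white-noise chi-square, $\rho$ is a signal-to-noise ratio defined below, and $H_{2N}=\sum_{j\le 2N}1/j$.

We build on ideas from signal processing. Landau and Widom [9] found the logarithmic correction to the number of degrees of freedom of a band-limited signal. Zhu et al. [10] showed that Fourier modes plus logarithmically many vectors represent evenly sampled sinusoids in the Euclidean norm. Karnik et al. [11] sharpened such counts using Zolotarev's rational functions. A PTA has uneven sampling and spectra that diverge at zero frequency. We therefore need a formula whose error is uniform in time and vanishes rapidly at low frequency, and a way to pass from that error to the likelihood.

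Sec. II sets up the exact likelihood, and Sec. III finds the error of the Fourier sum. Sec. IV constructs the new basis. Sec. V bounds the likelihood error, and Sec. VI bounds the errors in posteriors and Bayes factors. Sec. VII proves optimality, and Sec. VIII gives conclusions and caveats.

## II. Calculation of the exact likelihood

We measure time in units of $T$ from the middle of the span, so $|t|\le1/2$, and frequency in units of $1/T$. As in Ref. [4], "exact" means that the spectrum is integrated from zero to the cutoff $N$. The red covariance between TOA $i$ of pulsar $a$ and TOA $j$ of pulsar $b$ is

$$
C_{ai,bj}=\int_0^N S_{ab}(f)\cos[2\pi f(t_{ai}-t_{bj})]\,df. \tag{1}
$$

The matrix $S(f)$ is real, symmetric and positive semidefinite, and may contain delta functions. We require only $\int_0^N f^6S_{aa}\,df<\infty$, which for $S=Bf^{-\gamma}$ means $\gamma<7$. This includes intrinsic red noise, CURN, HD and spectral lines.

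Let the columns of $G$ be an orthonormal basis for the complement of the timing model [12]. Each pulsar's timing model includes $1$, $t$ and $t^2$, so $G^TCG$ is finite. Let $C_w$ be the white-noise covariance, and define

$$
W=(G^TC_wG)^{-1/2}G^T,
$$

which has one block $W_a$ per pulsar. The whitened residuals $d=W\delta t$ have $n$ components, and we write $\chi^2=|d|^2$. Up to a factor independent of the spectrum, the likelihood is

$$
L=\frac{\exp(-\tfrac12d^T\Sigma^{-1}d)}{\sqrt{\det 2\pi\Sigma}},\qquad \Sigma=I+WCW^T. \tag{2}
$$

We take $C_w$ to be a diagonal matrix of variances $\sigma_{ai}^2$ plus a positive semidefinite term, such as jitter. The matrix $C_w^{1/2}W^TWC_w^{1/2}$ is an orthogonal projector. Thus any real or complex vector $v$ of values at the TOAs of pulsar $a$ obeys

$$
|W_av|^2\le v^\dagger C_w^{-1}v\le w_a\max_i|v_i|^2,\qquad w_a=\sum_i\sigma_{ai}^{-2}. \tag{3}
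$$

The spectrum will enter our bounds only through

$$
\rho^2=\sum_a w_a\int_0^N (f/N)^8\,S_{aa}(f)\,df. \tag{4}
$$

For a power law the integral is $NS(N)/(9-\gamma)$, which stays bounded as $\gamma\to7$.

## III. The error of the Fourier approximation

Consider one pulsar. Let $\tau_{ij}=t_i-t_j$ and $g(f)=G^T[\cos2\pi f\tau]G$, where functions of $\tau$ are taken entry by entry. The Fourier approximation with spacing $1/\kappa$ replaces $C'=\int Sg\,df$ by

$$
K_\kappa=\frac1\kappa\sum_{k=1}^{\kappa N}S(k/\kappa)\,g(k/\kappa). \tag{5}
$$

The usual analysis has $\kappa=1$, and the proxy of Ref. [4] has $\kappa=10$.

First remove the cutoff and take $S=Bf^{-\gamma}$ with $1<\gamma<7$. For noninteger $\gamma$ and $|\theta|<2\pi$, the expansion of the polylogarithm [13] gives

$$
\sum_{k\ge1}\frac{\cos k\theta}{k^\gamma}=\Gamma(1-\gamma)\sin\frac{\pi\gamma}2\,|\theta|^{\gamma-1}+\sum_{j\ge0}(-1)^j\zeta(\gamma-2j)\frac{\theta^{2j}}{(2j)!}. \tag{6}
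$$

Put $\theta=2\pi\tau/\kappa$ and multiply by $B\kappa^{\gamma-1}$. After projection, the first term is the exact power-law covariance [4, 12] and the terms with $j<3$ vanish. Hence

$$
K_\kappa-C'=B\sum_{j\ge3}(-1)^j\zeta(\gamma-2j)\,\kappa^{\gamma-2j-1}\,\frac{G^T[(2\pi\tau)^{2j}]G}{(2j)!}. \tag{7}
$$

By the functional equation of $\zeta$, the terms are $O(j^{-\gamma})$ even at $|\theta|=2\pi$. So Eq. (7) extends by continuity to that endpoint and to integer $\gamma$.

At $\gamma=2$ and $\gamma=4$ every coefficient is a trivial zero of $\zeta$, so the Fourier sum without a cutoff is exact for any sampling. For other $\gamma$ the leading term is

$$
\frac{(2\pi)^6}{36}\,B\,\zeta(\gamma-6)\,\kappa^{\gamma-7}\,(G^Tt^3)(G^Tt^3)^T .
$$

It decreases only as a power of $\kappa$, and it diverges as $\gamma\to7$.

The cutoff adds a second error. For $\gamma<6$, the function $Sg$ is absolutely continuous on $[0,N]$ and vanishes at 0. The endpoint formula for a Riemann sum then gives

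$$
K_\kappa-C'=\frac{S(N)g(N)}{2\kappa}+o(1/\kappa). \tag{8}
$$

Thus oversampling in general reduces the error only in inverse proportion to the number of basis functions. To do better we must treat both ends of the band.

## IV. Adding a few frequencies

### A. Method

Choose $m\ge1$ and let $a=1/(2N+1)$. Let $\mathrm{dn}$ be the Jacobi elliptic function of modulus $\sqrt{1-a^2}$, and $\mathsf K$ the corresponding complete elliptic integral. For $j=1,\dots,m$, define

$$
p_j=\mathrm{dn}\frac{(2j-1)\mathsf K}{2m},\qquad
\nu_j=\sqrt{N(N+1)\frac{1-p_j}{1+p_j}},\qquad
\beta_j=\frac{N(N+1)}{\nu_j}. \tag{9}
$$

Since $a<p_j<1$, we have $0<\nu_j<N$ and $\beta_j>N+1$. Our frequencies are

$$
\mathcal V=\{1,\dots,N\}\cup\{\nu_1,\dots,\nu_m\}.
$$

For each pulsar, the basis matrix $F$ has the columns $t^3$, $t^4$, and $\cos2\pi\nu t$, $\sin2\pi\nu t$ for $\nu\in\mathcal V$. There are $r=2(N+m+1)$ columns, and they do not depend on the spectrum.

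Next define

$$
R(z)=\prod_{j=1}^m\frac{1-z^2/\nu_j^2}{1-z^2/\beta_j^2},\qquad
\omega(z)=\frac{z^4R(z)\sin\pi z}{\pi}. \tag{10}
$$

The coefficient functions are

$$
\begin{aligned}
c_\nu(f)&=\frac{2f\,\omega(f)}{\omega'(\nu)(f^2-\nu^2)}, &
s_\nu(f)&=\frac{2\nu\,\omega(f)}{\omega'(\nu)(f^2-\nu^2)},\\
c_0(f)&=\frac{(2\pi)^4\omega(f)}{24f}, &
s_0(f)&=-\frac{(2\pi)^3\omega(f)}{6f^2},
\end{aligned}\tag{11}
$$

where $c_0$ goes with $t^4$ and $s_0$ with $t^3$. We approximate $C$ by $F\Phi F^T$, with

$$
\Phi^{cc}_{a\mu,b\nu}=\int_0^NS_{ab}\,c_\mu c_\nu\,df,\qquad
\Phi^{ss}_{a\mu,b\nu}=\int_0^NS_{ab}\,s_\mu s_\nu\,df,\qquad
\Phi^{cs}=0. \tag{12}
$$

The integrals converge because all the coefficients are $O(f^3)$, and $\Phi$ is positive semidefinite by construction. For a power law, $\Phi$ is $B$ times a matrix that depends only on $\gamma$ and can be tabulated.

We write $\tilde L$ for Eq. (2) with $\Sigma$ replaced by $\tilde\Sigma=I+WF\Phi F^TW^T$. It is evaluated with the Woodbury identity, as for other nondiagonal $\Phi$ [6, 8].

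If some $\nu_j$ happens to be an integer, the repeated columns are replaced by $t\cos2\pi\nu_jt$ and $t\sin2\pi\nu_jt$. Their coefficients come from a double pole in the argument below, and the error bound is unchanged.

### B. Results

We use one result of approximation theory. Zolotarev's extremal function for the intervals $[a,1]$ and $[-1,-a]$ is $b(y)=\prod_j(y-p_j)/(y+p_j)$ [14]. By Corollary 3.2 of Ref. [15] and the inequality following it,

$$
\max_{a\le y\le1}b(y)^2\le Z_m\equiv4\exp\left[-\frac{\pi^2m}{\ln(4/a)}\right]. \tag{13}
$$

The map

$$
y(z)=\frac{N(N+1)-z^2}{N(N+1)+z^2}
$$

takes $[0,N]$ to $[a,1]$ and $[N+1,\infty)$ into $[-1,-a]$. Comparing zeros and poles shows that $R(z)$ is a constant multiple of $b(y(z))$. Since $b(-y)=1/b(y)$, we have, for real $f$ and $k$,

$$
|R(f)/R(k)|\le Z_m\qquad\text{if }|f|\le N,\ |k|\ge N+1. \tag{14}
$$

Now fix $|t|\le1/2$ and $0<f<N$ with $f\notin\mathcal V$. Integrate

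$$
\frac{e^{2\pi izt}}{\omega(z)(z-f)}
$$

around the square with corners $(l+\tfrac12)(\pm1\pm i)$, where $l$ is an integer. On these squares $e^{2\pi izt}/\sin\pi z$ is uniformly bounded, and the remaining factor is $O(l^{-5})$. The integral therefore tends to zero as $l\to\infty$, and the residues sum to zero.

The poles are at $f$, at the nonzero integers, at $\pm\nu_j$, and at $0$, where $\omega(z)=z^5[1+O(z^2)]$. This gives

$$
\begin{aligned}
e^{2\pi ift}={}&q(t)+\omega(f)\left[\frac{(2\pi it)^3}{6f^2}+\frac{(2\pi it)^4}{24f}\right]\\
&+\sum_{\nu\in\pm\mathcal V}\frac{\omega(f)\,e^{2\pi i\nu t}}{\omega'(\nu)(f-\nu)}+E(f,t),
\end{aligned}\tag{15}
$$

where $q$ is quadratic in $t$ and

$$
E(f,t)=\sum_{|k|>N}\frac{f^4R(f)}{k^4R(k)}\,\frac{(-1)^k\sin\pi f}{\pi(f-k)}\,e^{2\pi ikt}. \tag{16}
$$

A term with $|k|=\beta_j$ is zero. By continuity, Eq. (15) holds for all $0\le f\le N$.

The timing model removes $q$. Because $\omega'$ is even, the real and imaginary parts of the retained terms are

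$$
c_0t^4+\sum_{\nu\in\mathcal V} c_\nu\cos2\pi\nu t
\qquad\text{and}\qquad
s_0t^3+\sum_{\nu\in\mathcal V} s_\nu\sin2\pi\nu t .
$$

So $F\Phi F^T$ is the covariance obtained by dropping $E$ from every sinusoid in the process.

To bound $E$, we apply Eq. (14) and combine $k$ with $-k$. The sum that remains is

$$
\sum_{k>N}\frac{N^4}{k^4}\frac{2k}{k^2-f^2}\le\sum_{k>N}\frac{2N}{k^2-N^2}=H_{2N}.
$$

Thus for all $|t|\le1/2$ and $0\le f\le N$,

$$
|E(f,t)|\le\epsilon\left(\frac fN\right)^4,\qquad
\epsilon=\frac{4H_{2N}}\pi\exp\left[-\frac{\pi^2m}{\ln(8N+4)}\right]. \tag{17}
$$

This is uniform in $t$, so gaps and uneven sampling do not affect it. It also holds at each frequency separately, so the spectrum need not be smooth.

## V. Likelihood differences

Drive the exact and approximate red processes with the same random Fourier amplitudes. After whitening they are jointly Gaussian vectors. We can therefore write them as $X\xi$ and $\tilde X\xi$, with finite matrices $X,\tilde X$ and one standard normal vector $\xi$. Then

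$$
\Sigma=I+XX^T,\qquad \tilde\Sigma=I+\tilde X\tilde X^T .
$$

The squared Frobenius norm of $D=X-\tilde X$ is the mean square difference of the two vectors. By Eqs. (3), (4) and (17),

$$
\|D\|_F^2=\sum_a\int_0^NS_{aa}(f)\,|W_aE(f,\cdot)|^2\,df\le\eta^2,\qquad\eta\equiv\epsilon\rho. \tag{18}
$$

Only the diagonal of $S$ appears, so the inter-pulsar correlations play no role.

Now interpolate between the two models, with $X_s=\tilde X+sD$ and $\Sigma_s=I+X_sX_s^T$ for $0\le s\le1$. Setting $v=\Sigma_s^{-1}d$, we find

$$
\frac{d\ln L_s}{ds}=(D^Tv)\cdot(X_s^Tv)-\mathrm{tr}\left(D^T\Sigma_s^{-1}X_s\right).
$$

The magnitude of the first term is at most

$$
\eta\,|v|\,|X_s^Tv|\le\frac\eta2\left(|v|^2+|X_s^Tv|^2\right)=\frac\eta2\,d^T\Sigma_s^{-1}d\le\frac\eta2\chi^2 .
$$

For the second term, $\Sigma_s^{-1}X_s$ has at most $n$ nonzero singular values, each of the form $x/(1+x^2)\le1/2$. By the Cauchy–Schwarz inequality the trace is at most $\eta\sqrt n/2$ in magnitude. Integrating over $s$ gives our main result. **For every dataset and every spectrum allowed in Sec. II,**

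$$
\boxed{\;|\ln L-\ln\tilde L|\le\frac\eta2\left(\chi^2+\sqrt n\right).\;} \tag{19}
$$

The average error is much smaller. Given $\xi$, the two models are Gaussians with unit covariance whose means differ by $D\xi$, so their KL divergence is $|D\xi|^2/2$. Marginalizing over $\xi$ cannot increase the divergence [16]. Averaging over data drawn from the exact model, we get

$$
0\le\mathrm{KL}(L\|\tilde L)=\langle\ln L-\ln\tilde L\rangle\le\eta^2/2. \tag{20}
$$

Both bounds also hold if the method of Ref. [8] is used to choose $\Phi$ on our basis. That choice replaces $\tilde X$ by $\Pi X$, where $\Pi$ projects orthogonally onto the columns of $WF$. The columns of $\tilde X$ lie in the range of $\Pi$, so $\|X-\Pi X\|_F\le\|D\|_F$. Equation (18) is all that the proofs used.

## VI. Parameter estimation and Bayes factors

Let $\theta$ be the spectral parameters, and let $\eta$ now denote an upper bound on $\epsilon\rho$ over the prior. Put $\Delta=\eta(\chi^2+\sqrt n)/2$. By Eq. (19), $L/\tilde L$ lies between $e^{-\Delta}$ and $e^\Delta$ for every $\theta$. Integrating against the prior gives the same bounds for the marginal likelihoods $\mathcal Z$ and $\tilde{\mathcal Z}$.

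For the posterior densities $P$ and $\tilde P$, and the Bayes factor $\mathcal B$ between any two such models, it follows that

$$
\left|\ln\frac{\mathcal Z}{\tilde{\mathcal Z}}\right|\le\Delta,\qquad
\left|\ln\frac{P(\theta|d)}{\tilde P(\theta|d)}\right|\le2\Delta,\qquad
\left|\ln\frac{\mathcal B}{\tilde{\mathcal B}}\right|\le2\Delta. \tag{21}
$$

The Bayes factor is therefore accurate whether or not the errors in the two models cancel, as they did for HD and CURN in Ref. [4].

For the mean error, draw $\theta$ from the prior and $d$ from the exact model. Equation (20) and the chain rule for the KL divergence give

$$
\left\langle\ln(\mathcal Z/\tilde{\mathcal Z})\right\rangle+\left\langle\mathrm{KL}(P\|\tilde P)\right\rangle\le\eta^2/2,
$$

and both terms are nonnegative. The negative part of $\ln(\mathcal Z/\tilde{\mathcal Z})$ has mean at most $\int(\tilde{\mathcal Z}-\mathcal Z)_+$, integrated over the data, because $\ln x\le x-1$. This integral is the total variation distance, which is at most $\eta/2$ by Pinsker's inequality [16]. Therefore

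$$
\left\langle|\ln(\mathcal Z/\tilde{\mathcal Z})|\right\rangle\le\eta+\eta^2/2. \tag{22}
$$

As an example, take $T=16$ yr and $N=30$. Then Eq. (17) gives $\epsilon<6\times6.02^{-m}$, so each added frequency gains a factor of 6.

Give each pulsar an intrinsic and a common power law, each of the form

$$
S=\frac{A^2}{12\pi^2}(f\,\mathrm{yr})^{-\gamma}\,\mathrm{yr}^3,\qquad A\le10^{-11},\quad0\le\gamma<7 .
$$

Either may be cut off at a lower frequency, such as $14/T$. Each contributes at most

$$
\frac{A^2\,\mathrm{yr}^2}{12\pi^2}\,\frac{1.875^{1-\gamma}}{9-\gamma}<1.77\times10^{-10}\ \mathrm s^2
$$

to the integral in Eq. (4), the maximum being at $\gamma=0$.

Suppose that $n\le10^6$ and $\sum_aw_a\le10^{20}\,\mathrm s^{-2}$, which corresponds to a million TOAs with 100 ns errors. Suppose also that $\chi^2\le10^9$. These inputs are illustrative, and all three can be computed in advance for a real dataset. They give $\rho<1.9\times10^5$ over the whole prior, and hence the bounds in Table I.

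| $m$ | Columns per pulsar | Bound on $\eta$ | Error in $\ln\mathcal Z$ |
|---|---|---|---|
| 12 | 86 | $5.1\times10^{-4}$ | below $6\times10^{-4}$ on average, Eq. (22) |
| 23 | 108 | $1.4\times10^{-12}$ | below $8\times10^{-4}$ for all such data, Eq. (21) |

*Table I. The bounds evaluated for the example in the text. For the same band, the usual basis has 60 columns and the $1/(10T)$ proxy has 600.*

## VII. The minimum number of basis functions

We now ask whether some other basis could be smaller. Let $r_*(N,\rho)$ be the least $r$ such that every array and spectrum of strength at most $\rho$ admits an approximation with $r$ columns per pulsar and $\mathrm{KL}(L\|\tilde L)\le1$. The basis may depend on the spectrum, the sampling and the noise.

We consider the limit

$$
N\to\infty,\qquad \frac{\ln\rho}{\ln N}\to\infty,\qquad \frac{\ln\ln\rho}{\ln N}\to0. \tag{23}
$$

By Eq. (20), it suffices to take $m=\lceil\pi^{-2}\ln(8N+4)\ln(4H_{2N}\rho/\pi)\rceil$. Thus

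$$
r_*\le2N+(2/\pi^2+o(1))\ln N\ln\rho .
$$

For the converse we need a large space of functions, each of which has some power inside the band. This is a lower bound on prolate spheroidal eigenvalues, and related estimates are known [9, 17, 18]. We give a direct proof of the form we need.

### A. Method

Let $0<h\le1$, and suppose that $\ell=\lfloor h^{-1}\ln(Nh^2/8)\rfloor\ge1$. Set $y_1=1/4$, and let $y_{j+1}$ be the least element of $1/4+\mathbb Z$ that is at least $e^hy_j$. From $y_{j+1}<e^hy_j+1$ we get $y_j\le2e^{h(j-1)}/h$, and so

$$
\sum_{j\le\ell}y_j\le2e^{h\ell}/h^2\le N/4 .
$$

For $j\le\ell$, define the integers $k_j=N-\frac14+y_j$ and the half-integers $\alpha_j=N-\frac14-y_j$. These obey $k_j\ge N$ and $N/2\le\alpha_j\le N-\frac12$. The two sets

$$
\mathcal K=\{k\in\mathbb Z:|k|<N\}\cup\{\pm k_j\},\qquad
\mathcal N=\{k\in\mathbb Z:|k|<N\}\cup\{\pm\alpha_j\}
$$

each have $2N+2\ell-1\le3N$ elements.

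Take any $\varphi(t)=\sum_{k\in\mathcal K}\varphi_ke^{-2\pi ikt}$ with $\sum|\varphi_k|^2=1$, and define

$$
Y(f)=\int_{-1/2}^{1/2}\varphi(t)\,e^{2\pi ift}\,dt,\qquad
\psi(z)=\sin\pi z\prod_j\frac{z^2-\alpha_j^2}{z^2-k_j^2}.
$$

The function $Y/\psi$ is rational, vanishes at infinity, and has at most simple poles, all in $\mathcal N$. Hence

$$
Y(z)=\sum_{\nu\in\mathcal N}\frac{Y(\nu)\,\psi(z)}{\psi'(\nu)(z-\nu)}. \tag{24}
$$

We need two product estimates. First, for $x\ge0$,

$$
1\le\prod_j\frac{x+k_j}{x+\alpha_j}\le\exp\sum_j\frac{2y_j}{\alpha_j}\le e .
$$

Second, take $y>0$ and omit the nearest $y_j$ on each side of it, or only $y_i$ if $y=y_i$. On each side, the remaining values of $|\ln(y/y_j)|$ are at least $h,2h,\dots$. So the product over the remaining $j$ obeys

$$
\prod_j{}'\,\frac{y+y_j}{|y-y_j|}\le\exp\left[\frac2h\int_0^\infty\ln\coth\frac s2\,ds\right]=e^{\pi^2/(2h)}\equiv Q .
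$$

For a node $\nu\ge0$, put $y=N-\frac14-\nu$. Then $|\nu-k_j|=y+y_j$ and $|\nu-\alpha_j|=|y-y_j|$. There are three cases to estimate.

- If $\nu$ is an integer, each omitted factor is at most $5N/2$, so $1/|\psi'(\nu)|\le(e/\pi)(5N/2)^2Q$.
- If $\nu=\alpha_i$, then $1/|\psi'(\nu)|\le2y_i\,eQ$.
- At the points $k_i$, the same estimates give $|\psi(k_i)|\le2\pi y_iQ$.

Since $\psi$ is odd, we conclude that $1/|\psi'(\nu)|\le6N^2Q$ on all of $\mathcal N$ and $|\psi(\pm k_i)|\le2NQ$. Also $|{\pm k_i}-\nu|\ge1/2$. Equation (24) then gives

$$
|Y(k)|\le72N^4Q^2\max_{\nu\in\mathcal N}|Y(\nu)|\qquad\text{for all }k\in\mathcal K .
$$

But $Y(k)=\varphi_k$, and these at most $3N$ numbers have unit norm. So some node has

$$
|Y(\nu)|\ge\delta_0\equiv\frac{e^{-\pi^2/h}}{125N^5}.
$$

Let $J\subset[-N,N]$ be the unit interval centered on this node, and let $u$ be the Taylor polynomial of $Y$ there of degree $N-1$. Since $|Y^{(N)}|\le\pi^N$, we have $|Y-u|\le(\pi/2)^N/N!$ on $J$. Expanding $u$ in Legendre polynomials gives $|u(\nu)|\le N\|u\|_{L^2(J)}$. Thus

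$$
\|Y\|_{L^2(J)}\ge\frac{\delta_0}N-\frac{(\pi/2)^N}{N!}.
$$

Our assumption $\ell\ge1$ implies $1/h\le\sqrt N$, so for large $N$ the second term is less than half the first. We obtain

$$
\int_{-N}^N|Y|^2df\ge\delta^2,\qquad\delta=\frac{e^{-\pi^2/h}}{250N^6}. \tag{25}
$$

### B. Results

Take one pulsar with a quadratic timing model and any power law with $0\le\gamma<7$ and strength $\rho$. Place $n_0$ TOAs with equal errors at the midpoints of $n_0$ equal subintervals of the span. We let $n_0$ be large at fixed $w$.

For real $\varphi$ as above, $v_i=\varphi(t_i)/\sqrt{n_0}$ is a unit vector once $n_0>2k_\ell$. The vectors of this form that are orthogonal to the timing model span at least $2N+2\ell-4$ dimensions. For such a vector, the exact variance of $v^TGd$ is $1+\lambda$, where

$$
\lambda=w\int_0^NS(f)\left|\frac1{n_0}\sum_i\varphi(t_i)e^{2\pi ift_i}\right|^2df .
$$

The sum converges to $Y(f)$, uniformly in $f$ and $\varphi$. Also $|Y|$ is even, $S(f)\ge S(N)$, and $\rho^2\le wNS(N)/2$. For large $n_0$, Eq. (25) therefore gives

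$$
\lambda\ge\frac{wS(N)\delta^2}{4}\ge\frac{\rho^2\delta^2}{2N}.
$$

Choose $h=\pi^2/\ln(\rho/N^7)$. Then $\rho\delta=N/250$, so $\lambda\to\infty$. In the limit (23), we also have $\ell=(\pi^{-2}+o(1))\ln N\ln\rho$.

If an approximation has fewer than $2N+2\ell-4$ columns, one of these vectors is orthogonal to all of them. The approximate model gives $v^TGd$ variance 1. The KL divergence is at least that of this one component, which is $[\lambda-\ln(1+\lambda)]/2>1$. Hence $r_*\ge2N+2\ell-4$.

Combining the two bounds, **in the limit (23),**

$$
\boxed{\;r_*=2N+\left(\frac2{\pi^2}+o(1)\right)\ln N\,\ln\rho.\;} \tag{26}
$$

The fixed basis of Sec. IV attains this count, including the constant $2/\pi^2$. In the worst case, no basis does better, even one tailored to a single power law.

## VIII. Conclusion

We found the error of the Fourier approximation in closed form for power laws without a cutoff, and showed that finer frequency spacing removes the error only slowly. We then constructed a basis that converges exponentially, with explicit bounds on the errors in likelihoods, posteriors and Bayes factors. The bounds include two cases left open in Ref. [4], namely $6<\gamma<7$ and spectra with sharp features. They also give a guarantee for the method of Ref. [8] when it is used with this basis. The number of added functions is asymptotically minimal.

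There are several caveats. Our results are analytic. We have not reanalyzed any data, so we give no new value for the factor of 2 in Ref. [4]. The optimality statement is asymptotic, and smaller bases than those in Table I may suffice in practice.

The bounds assume exact arithmetic and exact evaluation of the one-dimensional integrals in Eq. (12). The columns of $F$ are nearly dependent and should be orthonormalized. The second row of Table I would require extended precision.

Finally, we considered achromatic processes and kept the upper cutoff used in Ref. [4]. If the spectrum continues above $N$, the omitted sinusoids have $|E|=1$. Equations (19)–(22) then hold with $\eta^2$ increased by $\sum_aw_a\int_N^\infty S_{aa}\,df$, and this term can be reduced only by raising $N$.
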